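\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\Sub}{Sub}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Co-spectral radius of intersections by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraczyk and van Limbeek proved that an ergodic invariant random subgroup of a countable group almost surely has the same co-spectral radius as its intersection with a fixed co-amenable subgroup. We give a short elementary proof, which does not use ergodicity. The theorem is obtained by taking expectations in a limit formula that holds for every individual subgroup.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a countable group $\Gamma$ and a nonempty finite set $S=S^{-1}\subset\Gamma$. If $X$ is a countable $\Gamma$-set, then $\Gamma$ acts on $\ell^2(X)$ by $(gf)(x)=f(g^{-1}x)$, and
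\[ M:=\frac{1}{|S|}\sum_{s\in S}s \]
acts as a self-adjoint contraction. For a subgroup $H\subset\Gamma$, the norm of $M$ on $\ell^2(\Gamma/H)$ is denoted $\rho(\Gamma/H)$ and called the \textbf{co-spectral radius} of $H$. One calls $H$ \textbf{co-amenable} if $\rho(\Gamma/H)=1$ for all $S$. In that case $\ell^2(\Gamma/H)$ contains an \textbf{almost invariant sequence}, that is, a sequence of real unit vectors $\xi_n$ with $\|g\xi_n-\xi_n\|\to0$ for each $g\in\Gamma$.

Write $H^g:=g^{-1}Hg$, and let $H_1,H_2$ be subgroups with $H_1$ co-amenable. Fraczyk and van Limbeek observed that $\rho(\Gamma/(H_1\cap H_2))$ can be smaller than $\rho(\Gamma/H_2)$, but that the supremum of $\rho(\Gamma/(H_1\cap H_2^g))$ over $g\in\Gamma$ equals $\rho(\Gamma/H_2)$ \cite[Example 3.1 and Thm 1.1]{FvL}. The point of this note is that the supremum can be replaced by a limit of averages whose weights do not depend on $H_2$.

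\begin{thm}\label{thm:average}
Let $H_1\subset\Gamma$ be co-amenable and let $(\xi_n)$ be an almost invariant sequence in $\ell^2(\Gamma/H_1)$. Then every subgroup $H_2\subset\Gamma$ satisfies
\begin{equation}\label{eq:average}
\lim_{n\to\infty}\ \sum_{gH_1\in\Gamma/H_1}\xi_n(gH_1)^2\,\rho\bigl(\Gamma/(H_1\cap H_2^g)\bigr)=\rho(\Gamma/H_2).
\end{equation}
\end{thm}

The sum is well defined, since replacing $g$ by $gh$ with $h\in H_1$ only conjugates $H_1\cap H_2^g$.

A random subgroup $H$ is an \textbf{invariant random subgroup}, or IRS, if $H^g$ has the same law as $H$ for all $g\in\Gamma$ \cite{AGV}. Averages, unlike suprema, commute with expectation, so Theorem \ref{thm:average} leads directly to the main theorem of \cite{FvL}. It is stated there for ergodic $H_2$, an assumption we will not need.

\begin{thm}[{Fraczyk--van Limbeek \cite[Thm 1.2]{FvL}}]\label{thm:main}
If $H_1$ is a fixed co-amenable subgroup of $\Gamma$ and $H_2$ is an IRS of $\Gamma$, then almost surely
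\[ \rho(\Gamma/(H_1\cap H_2))=\rho(\Gamma/H_2). \]
\end{thm}

Here $\Gamma$ need not be finitely generated and $S$ need not generate it. As in \cite{FvL}, the theorem answers a question of Furman:

\begin{cor}[{\cite[Cor 1.3]{FvL}}]\label{cor:independent}
If two IRSs of $\Gamma$ are independent and almost surely co-amenable, then their intersection is almost surely co-amenable.
\end{cor}

The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It realizes $H_2$ as a stabilizer in a measure-preserving action and decomposes the product of this action with $\Gamma/H_1$ into ergodic components. It then compares co-spectral radii with an auxiliary ``embedded spectral radius'' by means of a Rokhlin-type lemma and mass transport, and controls the components with Kakutani's ergodic theorem. None of these steps is needed below. Our tools are the Cauchy--Schwarz inequality and bounded convergence.

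In related work, Abert, Fraczyk and Hayes \cite{AFH} defined the co-spectral radius of a measured subrelation, and Hayes \cite[Thm 1.3]{Hayes} showed that it is unchanged on passing to an everywhere co-amenable subrelation. The analogous hypothesis here would be that $H_1\cap H_2$ is co-amenable in $H_2$. By the examples of Monod and Popa \cite{MP}, this can fail even when $H_2$ is normal.

\subsection{Outline of the proof}
We test $M$ on a product vector $\xi_n\otimes f$ on $\Gamma/H_1\times\Gamma/H_2$ and split this countable set into orbits. Both the vector and the splitting are taken from the proof of the supremum formula in \cite[Section 3]{FvL}. There, the norm of $M$ on each orbit is bounded by the supremum over all orbits. The new step is to keep the individual norms, which yields an average over $\Gamma/H_1\times\Gamma/H_2$ with weights $\xi_n^2\otimes f^2$. Since $\xi_n$ is almost invariant, the average over the first coordinate is asymptotically independent of the second. So $f$ disappears from the upper bound, and what remains is the sum in \eqref{eq:average}.

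Randomness enters only afterwards. When $H_2$ is an IRS, the co-spectral radii in that sum all have the same expectation, which must therefore be the expectation of $\rho(\Gamma/H_2)$.

\subsection*{Outline of the paper}
Section \ref{sec:background} recalls a few standard facts, with proofs for completeness. Theorem \ref{thm:average} is proved in Section \ref{sec:deterministic}, and Theorem \ref{thm:main} and its corollary in Section \ref{sec:main}.

\section{Background}
\label{sec:background}

\subsection{Co-spectral radius}
We work with real-valued functions, which does not affect the norm of $M$, and we denote the stabilizer of a point $x$ by $\Gamma_x$. Since $M$ is self-adjoint and $|\langle Mf,f\rangle|\le\langle M|f|,|f|\rangle$, we have
\begin{equation}\label{eq:rayleigh}
\rho(\Gamma/H)=\sup_f\,\langle Mf,f\rangle,
\end{equation}
where $f$ ranges over the finitely supported unit vectors of $\ell^2(\Gamma/H)$. The set $\Sub_\Gamma\subset\{0,1\}^\Gamma$ of subgroups carries the product topology, and the law of a random subgroup is a Borel probability measure on it.

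\begin{lem}\label{lem:basic}
The function $H\mapsto\rho(\Gamma/H)$ on $\Sub_\Gamma$ is Borel, invariant under conjugation, and nondecreasing with respect to inclusion.
\end{lem}

\begin{proof}
Let $p_k(H)$ be the proportion of $(s_1,\dots,s_k)\in S^k$ with $s_1\cdots s_k\in H$. This is a continuous nondecreasing function of $H$. All three claims therefore follow from the formula
\[ \rho(\Gamma/H)=\sup_{g\in\Gamma,\ k\ge1}p_{2k}(H^g)^{1/(2k)}, \]
which goes back to Kesten \cite{Kesten}. To check it, call the right side $c$. For $x\in\Gamma/H$ we have $\|M^k\delta_x\|^2=\langle M^{2k}\delta_x,\delta_x\rangle=p_{2k}(\Gamma_x)$. Hence $c\le\|M\|$ and $\|M^k\delta_x\|\le c^k$. If $f$ is a finitely supported unit vector, then $\|M^kf\|^2\le\|M^{2k}f\|$ by Cauchy--Schwarz. So for $k$ a power of $2$,
\[ \|Mf\|\le\|M^kf\|^{1/k}\le c\,\|f\|_1^{1/k}. \]
Letting $k\to\infty$ gives $\|M\|\le c$.
\end{proof}

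\subsection{Co-amenability}
\label{sec:coamenable}
Let $H$ be co-amenable. To find an almost invariant sequence in $\ell^2(\Gamma/H)$, exhaust $\Gamma$ by nonempty finite symmetric sets $S_1\subset S_2\subset\cdots$, with averaging operators $M_n$. By \eqref{eq:rayleigh} there are unit vectors $\xi_n$ with $\langle M_n\xi_n,\xi_n\rangle\ge1-1/(n|S_n|)$. They are almost invariant because
\[ \sum_{s\in S_n}\|s\xi_n-\xi_n\|^2=2|S_n|\bigl(1-\langle M_n\xi_n,\xi_n\rangle\bigr)\le\frac2n. \]

\section{Averages of deterministic intersections}
\label{sec:deterministic}

In this section both subgroups are fixed.

\begin{proof}[Proof of Theorem \ref{thm:average}]
Put $X_i:=\Gamma/H_i$ and let $o\in X_2$ be the trivial coset. For $x\in X_1$ and $y\in X_2$ define
\[ r(x,y):=\rho\bigl(\Gamma/(\Gamma_x\cap\Gamma_y)\bigr),\qquad a_n(y):=\sum_{x\in X_1}\xi_n(x)^2\,r(x,y). \]
Thus $r(x,y)\in[0,1]$ is the norm of $M$ on the orbit of $(x,y)$ under the diagonal action on $X_1\times X_2$. In particular $r$ is constant on orbits. The stabilizer of $(gH_1,o)$ is conjugate to $H_1\cap H_2^g$, so $a_n(o)$ is the sum in \eqref{eq:average}. By Lemma \ref{lem:basic} we have $a_n(o)\le\rho(\Gamma/H_2)$, and it remains to show that $\liminf_n a_n(o)\ge\rho(\Gamma/H_2)$.

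We first compare $a_n(y)$ with $a_n(o)$. Write $y=g^{-1}o$. Then $r(x,y)=r(gx,o)$, so $a_n(y)=\sum_x (g\xi_n)(x)^2\,r(x,o)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:basepoint}
|a_n(y)-a_n(o)|\le\sum_{x\in X_1}\bigl|(g\xi_n)(x)^2-\xi_n(x)^2\bigr|\le2\|g\xi_n-\xi_n\|\longrightarrow0.
\end{equation}

Next, $\ell^2(X_1\times X_2)$ is the orthogonal sum of the $M$-invariant subspaces $\ell^2(O)$, one for each orbit $O$. Bounding $M$ by its norm on each of them, we get
\[ \langle Mu,u\rangle\le\sum_{x,y}r(x,y)\,u(x,y)^2\qquad\text{for all }u\in\ell^2(X_1\times X_2). \]
Fix a finitely supported unit vector $f\in\ell^2(X_2)$. For $u(x,y)=\xi_n(x)f(y)$ the inequality reads
\begin{equation}\label{eq:product}
\frac1{|S|}\sum_{s\in S}\langle s\xi_n,\xi_n\rangle\langle sf,f\rangle\le\sum_{y\in X_2}f(y)^2\,a_n(y).
\end{equation}
As $n\to\infty$, the left side of \eqref{eq:product} tends to $\langle Mf,f\rangle$. The right side is a fixed finite convex combination of the numbers $a_n(y)$, so by \eqref{eq:basepoint} its difference from $a_n(o)$ tends to $0$. Hence $\langle Mf,f\rangle\le\liminf_n a_n(o)$. Taking the supremum over $f$ and using \eqref{eq:rayleigh} finishes the proof.
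\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an almost invariant sequence $(\xi_n)$ in $\ell^2(\Gamma/H_1)$, as in Section \ref{sec:coamenable}. Then \eqref{eq:average} holds for every realization of $H_2$. Intersection is continuous on $\Sub_\Gamma\times\Sub_\Gamma$, so by Lemma \ref{lem:basic} the co-spectral radii in \eqref{eq:average} are random variables with values in $[0,1]$.

For each $g$, the subgroup $H_1\cap H_2^g$ has the same law as $H_1\cap H_2$. The weights $\xi_n(gH_1)^2$ are deterministic and add up to $1$. So for every $n$, the sum in \eqref{eq:average} has expectation $\bbE\,\rho(\Gamma/(H_1\cap H_2))$, and bounded convergence gives
\[ \bbE\,\rho(\Gamma/(H_1\cap H_2))=\bbE\,\rho(\Gamma/H_2). \]
The difference $\rho(\Gamma/H_2)-\rho(\Gamma/(H_1\cap H_2))$ is nonnegative by Lemma \ref{lem:basic}. It has expectation zero, so it vanishes almost surely.
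\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:independent}]
Call the two IRSs $H_1$ and $H_2$, and fix $S$. Theorem \ref{thm:main} applies to almost every value of $H_1$. By independence and Fubini's theorem, $\rho(\Gamma/(H_1\cap H_2))=\rho(\Gamma/H_2)=1$ almost surely. There are only countably many choices of $S$, so almost surely this holds for all of them.
\end{proof}

\end{document}
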